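\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}\newcommand{\PP}{\mathbb P}
\newcommand{\sph}{\mathbb S}\newcommand{\OO}{\mathcal O}\newcommand{\DD}{\mathcal D}
\newcommand{\cinfty}{\mathcal C^\infty}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[The Nash-Tognoli theorem over number fields]{The Nash-Tognoli theorem over number fields\\ and its version with dense rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghiloni and Savi proved that a compact smooth submanifold $M$ of $\R^n$ of dimension $d$ can be approximated by $\Q$-nonsingular $\Q$-algebraic sets when $n\geq2d+1$. We show that, whenever $0<d<n$, it can be approximated by real loci of smooth geometrically integral subvarieties of $\A^n_\Q$. In particular, the real vanishing ideals of the approximating sets are generated by rational polynomials.

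If $n\geq d+2$, the algebraic points of degree at most $c(d)$ can be made dense, where $c(d)$ depends only on $d$. If moreover $M$ is connected and $d\leq3$, the rational points can be made dense. Every compact connected $3$-manifold is in fact the real locus of a smooth projective threefold over $\Q$ whose rational points are dense in it. We also prove that compact manifolds of the same positive dimension occur as the real loci of the conjugates of one smooth projective geometrically integral variety over a number field if and only if they are cobordant.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Unless otherwise stated, manifolds are smooth, non-empty and without boundary, density refers to the Euclidean topology, and maps are approximated in the $\cinfty$ topology.

By the theorem of Nash \cite{Na} and Tognoli \cite{To1}, a compact submanifold $M$ of $\R^n$ of dimension $d$ can be approximated by nonsingular algebraic subsets of $\R^n$ if $n\geq2d+1$. Akbulut and King \cite{AK} removed the restriction on $n$ at the cost of passing to $\R^{n+1}$. Banecki \cite{Ba} recently showed that the extra dimension is not needed. These results concern equations with real coefficients.

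There are several ways to ask that a nonsingular algebraic set $M'\subset\R^n$ be rationally defined. We use the terminology of \cite[Appendix C]{GS}.
\begin{itemize}
\item $M'$ is \emph{$\Q$-nonsingular $\Q$-algebraic} if it is the zero set of rational polynomials which satisfy the Jacobian criterion at each of its points.
\item $M'$ is \emph{defined over $\Q$} if its vanishing ideal in $\R[x_1,\dots,x_n]$ is generated by rational polynomials.
\item $M'$ is \emph{strongly defined over $\Q$} if $M'\cap\Q^n$ is Zariski dense in $M'$.
\end{itemize}
Each condition is strictly stronger than the previous one. The main theorem of Ghiloni and Savi \cite{GS} gives approximations satisfying the first condition when $n\geq2d+1$. Their sets are also \emph{projectively $\Q$-closed}, that is, cut out in $\PP^n(\R)$ by rational forms. Savi \cite{Sa} proved a relative version. Approximation by sets satisfying the second condition was claimed for $n=2d+1$ in \cite{To2,BaTo}, but Ghiloni and Savi showed that the proofs given there are not valid.

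The third condition is Diophantine, and there is little room to meet it. A hyperbolic manifold of dimension at least $3$ is never the real locus of a smooth projective uniruled variety, by a theorem of Viterbo and Eliashberg (see \cite[Ch.6]{Man}). So rational points cannot come from a parametrization. On the other hand, Lang's conjecture predicts that they are never Zariski dense on a variety of general type.

In this article we obtain the second condition in every dimension and codimension. We obtain the third for all manifolds of dimension at most $3$, and a substitute for it, with points of bounded degree, in every dimension.

\subsection{Main results}
Our main result is the following.

\begin{thm}\label{thm:main}
Let $M$ be a compact manifold of dimension $d\geq1$, let $\psi:M\to\R^n$ be a smooth embedding and let $\mathcal V$ be a neighborhood of $\psi$ in $\cinfty(M,\R^n)$. Then there exist an embedding $\phi\in\mathcal V$ and a smooth geometrically integral closed subvariety $X$ of $\A^n_\Q$ such that $M':=\phi(M)$ equals $X(\R)$. In particular, $M'$ is a nonsingular algebraic set defined over $\Q$. The following can be required at the same time.
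\begin{itemize}
\item[(i)] If $n\geq2d+1$ or $n=d+1$, the closure of $X$ in $\PP^n$ is smooth and has no real point at infinity. Thus $M'$ is projectively $\Q$-closed.
\item[(ii)] If $n\geq d+2$, the points of $M'$ whose coordinates generate a number field of degree at most $c(d)$ are dense in $M'$. The constant $c(d)$ depends only on $d$.
\item[(iii)] If $n\geq d+2$, $d\leq3$ and $M$ is connected, then $M'\cap\Q^n$ is dense in $M'$. Thus $M'$ is strongly defined over $\Q$.
\end{itemize}
\end{thm}

Items (iii) and (ii) come from two statements about projective varieties.

\begin{thm}\label{thm:dense}
Every compact connected manifold of dimension $1$, $2$ or $3$ is diffeomorphic to $X(\R)$, for a smooth projective geometrically integral variety $X$ over $\Q$ such that $X(\Q)$ is dense in $X(\R)$.
\end{thm}

\begin{thm}\label{thm:degree}
For every $d\geq1$ there is an integer $c(d)$ with the following property. Every compact manifold of dimension $d$ is diffeomorphic to $X(\R)$, for a smooth projective geometrically integral variety $X$ over $\Q$ which has a dominant rational map $X\dashrightarrow\PP^d_\Q$ of degree at most $c(d)$.
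\end{thm}

Nash \cite{Na} asked whether connected manifolds have rational models. For nonsingular models the answer is negative, but Theorem \ref{thm:degree} bounds the failure in terms of the dimension alone.

Over a number field, all the real conjugates of a variety can be prescribed together, subject to one condition. We write $X_\sigma$ for the base change of $X$ along an embedding $\sigma$.

\begin{thm}\label{thm:K}
Let $K$ be a number field with a real embedding, and let $d\geq1$. For each $\sigma:K\to\R$, let $M_\sigma$ be a compact manifold of dimension $d$. The following are equivalent.
\begin{itemize}
\item[(a)] The $M_\sigma$ have the same unoriented cobordism class.
\item[(b)] There is a smooth projective geometrically integral variety $X$ over $K$ with $X_\sigma(\R)$ diffeomorphic to $M_\sigma$ for all $\sigma$.
\item[(c)] For every $n$, any embeddings $\psi_\sigma:M_\sigma\to\R^n$ can be approximated by embeddings $\phi_\sigma$ with $\phi_\sigma(M_\sigma)=X_\sigma(\R)$, for a single smooth geometrically integral closed subvariety $X$ of $\A^n_K$.
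\end{itemize}
\end{thm}

\begin{remarks}
(i) If $M$ is disconnected, $d\leq3$ and $n\geq d+2$, we can apply Theorem \ref{thm:main}(iii) to each component. This still approximates $M$ by nonsingular algebraic sets with dense rational points. Irreducibility must then be given up: by the theorems of Harnack and Faltings, an irreducible curve with three real components has finitely many rational points.

(ii) The ideal statement would be Theorem \ref{thm:dense} in every dimension. We neither prove nor disprove it for $d\geq4$. We also do not obtain items (ii) and (iii) of Theorem \ref{thm:main} for hypersurfaces, or projective closedness for $d+2\leq n\leq2d$.
\end{remarks}

\subsection{Strategy of the proofs and structure of the article}
Section \ref{sec:prelim} contains preliminary lemmas. In Section \ref{sec:approx} we prove Theorem \ref{thm:K}. We use Tognoli's doubled cobordism, but cut out each variety by a general section of a vector bundle, which keeps it geometrically integral. We then embed the result in $\A^n$ by pushing singularities to infinity. This last step adapts to number fields the method of Akbulut and King \cite{AK} and Banecki \cite{Ba}.

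In Section \ref{sec:degree} we prove Theorem \ref{thm:degree}. We map a given model onto $\PP^d$ with few real points in each fiber, and discard most of the non-real sheets by changing an equation.

In Section \ref{sec:dense} we prove Theorem \ref{thm:dense} and deduce Theorem \ref{thm:main}. We present every $3$-manifold by surgeries on a link with a mirror symmetry. We realize this presentation by a singular double cover of the sphere $\sph^3$, fibered in curves of genus one. The surgeries come from small resolutions, as in the work of Benedetti and Marin \cite{BM} and Koll\'ar \cite{Ko}, but the singularities are chosen so that these resolutions are projective. Rational points then spread from a multisection by the group law, as in the work of Bogomolov and Tschinkel \cite{BT}.

\section{Some $K$-algebraic geometry}\label{sec:prelim}

Let $K$ be a number field with a real embedding. A \emph{$K$-variety} is a reduced quasi-projective $K$-scheme $V$. Its real locus is $V(\R):=\bigsqcup_\sigma V_\sigma(\R)$. An element of a finite-dimensional $K$-vector space is \emph{general} if it avoids a given proper Zariski closed subset. Any element becomes general after adding an arbitrarily small rational multiple of a suitable second element.

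We set $U_m:=\PP^m\setminus\{x_0^2+\dots+x_m^2=0\}$. This affine variety contains all real points of $\PP^m$. Its regular functions are the quotients $F/(\sum x_i^2)^\delta$, with $F$ a form of degree $2\delta$.

\subsection{Real loci and general sections}

\begin{lem}\label{lem:open}
Let $V$ be an integral $K$-variety which is smooth at its real points. Then $V$ has a smooth affine dense open subset $V'$ with $V'(\R)=V(\R)$. If $V(\R)$ is compact, $V'$ is a dense open subset of a smooth projective $K$-variety with the same real locus.
\end{lem}
\begin{proof}
In a projective closure of $V$, choose forms $g_i$ of the same positive degree which cut out the complement of the smooth locus of $V$. Let $V'$ be the open set $\{\sum g_i^2\neq0\}$. By resolution of singularities, $V'$ has a smooth projective completion $\overline V$. Since $\overline V$ is smooth, $V'(\R)$ is dense in $\overline V(\R)$. If it is compact, it equals $\overline V(\R)$.
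\end{proof}

\begin{lem}\label{lem:bertini}
Let $U$ be a smooth geometrically integral $K$-variety, $E$ a vector bundle on $U$ of rank $r<\dim U$, and $\Lambda$ a finite-dimensional space of sections of $E$. Suppose that $\Lambda$ spans $E_x\oplus E_y$ for all distinct geometric points $x,y$. Then the zero scheme of a general element of $\Lambda$ is either empty, or smooth and geometrically integral of codimension $r$.
\end{lem}
\begin{proof}
We may work over $\overline K$. Let $Z$ be the zero scheme of the generic section, over the function field $L$ of $\Lambda$, and assume $Z\neq\varnothing$. The variety $\{(x,s):s(x)=0\}$ is a vector bundle over $U$, so $Z$ is smooth and irreducible of codimension $r$. The variety $\{(x,y,s):x\neq y,\ s(x)=s(y)=0\}$ is a vector bundle over an irreducible variety. Hence the complement of the diagonal in $Z\times_LZ$ is irreducible. As $\dim Z>0$, so is $Z\times_LZ$. If $L'$ is the algebraic closure of $L$ in $L(Z)$, it follows that $\operatorname{Spec}(L'\otimes_LL')$ is connected, so $L'=L$. Thus $Z$ is geometrically integral, and the same holds over a dense open subset of $\Lambda$.
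\end{proof}

\begin{lem}\label{lem:section}
Let $V$ be a smooth affine geometrically integral $K$-variety.
\begin{itemize}
\item[(i)] Every smooth function on $V(\R)$ is approximated on compact sets by elements of $K[V]$.
\item[(ii)] Assume that $V(\R)$ is compact. Let $P\subsetneq V$ be a closed subvariety, possibly empty, which is smooth at its real points. Let $E$ be a vector bundle of rank $r<\dim V$. Then every smooth section of $E$ over $V(\R)$ vanishing on $P(\R)$ is approximated by algebraic sections which vanish on $P$, and whose zero scheme in $V\setminus P$ is empty or smooth and geometrically integral of codimension $r$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Embed $V$, as a scheme over $\Q$, as a closed subscheme of $\A^m_\Q$. Then $V(\R)$ is a closed submanifold of $\R^m$, and the Weierstrass theorem applies with rational polynomials.

(ii) Let $\gamma_1,\dots,\gamma_l$ generate the $K[V]$-module of sections vanishing on $P$. By Hadamard's lemma and a partition of unity, the given section is $\sum a_i\gamma_i$ with $a_i$ smooth. Approximate the $a_i$ by (i). Let $\Lambda$ be spanned by the resulting section, the $\gamma_i$, and the products of the $\gamma_i$ with affine coordinates on $V$. Lemma \ref{lem:bertini} applies to $\Lambda$ on $V\setminus P$.
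\end{proof}

\subsection{Rational points on families of curves of genus one}

\begin{lem}\label{lem:spread}
Let $Y$ be a smooth geometrically integral $\Q$-variety with $Y(\Q)$ dense in $Y(\R)$. Let $\mathcal E\to Y$ be a smooth projective family of curves of genus one, with two distinct sections $o,o'$ that agree at some complex point. Then, for each $y\in Y(\R)$, the closure of $\mathcal E(\Q)$ in $\mathcal E(\R)$ contains the connected component of $o(y)$ in $\mathcal E_y(\R)$.
\end{lem}
\begin{proof}
Take $o$ as the origin. For $j\geq1$, the $j$-torsion subscheme is finite \'etale over $Y$, so two of its sections which meet are equal. Hence $jo'\neq0$. By Mazur's theorem \cite{Maz}, a rational torsion point of an elliptic curve over $\Q$ has order at most $12$. So $o'(y)$ has infinite order for all $y\in Y(\Q)$ outside a proper Zariski closed subset. For these $y$, the even multiples of $o'(y)$ are dense in the identity component of $\mathcal E_y(\R)$. These $y$ are dense in $Y(\R)$, and the identity components form a circle bundle over $Y(\R)$.
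\end{proof}

Our curves will be given in $\A^3$ by $u^2+v^2=\delta$ and $y^2=f(u,v)$, with $\deg f\leq2$. Homogenize both equations to degree two. If $\delta\neq0$ and the homogenized $f$ has four distinct zeros on the projective conic, we get a smooth curve of genus one in $\PP^3$. It has no real point at infinity.

\section{$K$-algebraic approximations}\label{sec:approx}

\subsection{Geometrically integral models}

\begin{prop}\label{prop:model}
Condition \textup{(a)} of Theorem \ref{thm:K} implies condition \textup{(b)}.
\end{prop}
\begin{proof}
By Milnor \cite{Mi}, every cobordism class is represented by a disjoint union of products of projective spaces and hypersurfaces $\sum x_iy_i=0$ in products of two projective spaces. So there is a smooth projective $K$-variety $P$ of pure dimension $d$, possibly empty, with $P_\sigma(\R)$ cobordant to $M_\sigma$ for all $\sigma$. Double these cobordisms. We obtain compact $(d+1)$-manifolds $D_\sigma$ and smooth functions $u_\sigma$ on them which vanish transversally, exactly along $M_\sigma\sqcup P_\sigma(\R)$.

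After a Veronese embedding, $P\subset\PP^{m-1}$ has no real point at infinity, and we may take $m\geq2d+3$. Embed $D_\sigma$ in $\R^m$ so that near $P_\sigma(\R)\times\{0\}$ it coincides with $P_\sigma(\R)\times\R$. Let $\mathbb G$ be the variety of symmetric idempotent $m\times m$ matrices of rank $m-d-1$. It is affine and geometrically homogeneous under $\mathrm{SO}_m$, hence smooth and geometrically integral. Its real locus is the Grassmannian. On $V:=(U_m\times\mathbb G)_K$, let $E$ be the pullback of the direct sum of the tautological and tangent bundles of $\mathbb G$.

Let $D'\subset V(\R)$ be the union of the graphs of the normal Gauss maps of the $D_\sigma$. Its normal bundle is isomorphic to $E|_{D'}$. So some smooth section $s$ of $E$ vanishes transversally along $D'$ and has no other zero in a compact tubular neighborhood $T$ of $D'$. On $P(\R)$, the Gauss maps are given by a rational map $P\dashrightarrow\mathbb G$ over $K$ which is regular at the real points. Let $P'\subset V$ be the closure of its graph. It is smooth at its real points, and $P'(\R)$ is the copy of $P(\R)$ in $D'$.

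Apply Lemma \ref{lem:section}(ii) to $s$ and $P'$, and let $S$ be the zero scheme of the approximating section. Every component of $S$ has dimension at least $d+1$, so $S\setminus P'$ is dense in $S$. The set $D'':=S(\R)\cap T$ is a graph over $D'$ containing $P'(\R)$. It is open and closed in $S(\R)$, and $S$ is smooth along it. Remove the singular loci of $S$ and $P'$ and apply Lemma \ref{lem:open}. Then $S$ is smooth, affine and geometrically integral, its real locus is unchanged and compact, and $P'\cap S$ is a smooth divisor.

Transport the $u_\sigma$ to $D''$ and extend them by $1$ on the rest of $S(\R)$. The resulting function is a smooth section of the line bundle $\OO_S(-P')$. As such, it does not vanish on $P'(\R)$, and it vanishes transversally, exactly along the copies of the $M_\sigma$. Apply Lemma \ref{lem:section}(ii) to this section, with empty subvariety. Its approximation defines a smooth geometrically integral variety with real loci diffeomorphic to the $M_\sigma$. Complete it by Lemma \ref{lem:open}.
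\end{proof}

\subsection{Embeddings and proof of Theorem \ref{thm:K}}
The analogue over $\R$ of item (i) below is due to Banecki \cite{Ba}.

\begin{prop}\label{prop:embed}
Let $V$ be a smooth projective geometrically integral $K$-variety of dimension $d\geq1$. Let $\psi:V(\R)\to\R^n$ be a smooth map which embeds each $V_\sigma(\R)$.
\begin{itemize}
\item[(i)] If $n\geq d+2$, then $\psi$ is approximated by closed immersions $V'\to\A^n_K$, where $V'\subset V$ is open and $V'(\R)=V(\R)$.
\item[(ii)] If $n\geq2d+1$, then $\psi$ is approximated by closed immersions $V\to\PP^n_K$ mapping $V(\R)$ into $\R^n$.
\end{itemize}
\end{prop}
\begin{proof}
(ii) Let $V\subset\PP^m$. By Lemma \ref{lem:section}(i), applied to $V\cap U_m$, there are general forms $F_0,\dots,F_n$ of degree $2\delta>0$ such that the $F_i/(\sum x_j^2)^\delta$ approximate the components of $(1,\psi)$. As $n\geq2d+1$, they define a closed immersion.

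(i) Replace $V$ with $V\cap U_m$, and approximate $\psi$ by a morphism $F:V\to\A^n_K$. By Noether normalization, after a small perturbation $\pi:=(F_1,\dots,F_d)$ is finite. Let $g_1,\dots,g_l$ generate $K[V]$ as a module over $K[\A^d]$. Choose a closed cube $Q\subset\R^d$ containing $\pi(V(\R))$ in its interior. Choose $R$ such that $|F_{d+1}|<R$ on the compact sets $\pi^{-1}(Q)\subset V_\sigma(\C)$.

\textsc{Step I.} Fix $\sigma$. Let $U\subset V_\sigma(\C)$ be a relatively compact, conjugation invariant open neighborhood of $V_\sigma(\R)$ such that $F$ is an injective immersion on $\overline U$. On $\overline U$, the imaginary part $\im F$ vanishes only at real points, because $F(\bar p)=\overline{F(p)}$. So $|\im F|\geq\eta$ on $\partial U$, for some $\eta>0$. Define a continuous function $\chi$ on $V_\sigma(\C)$ by $\chi:=\min(\eta,|\im F|)$ on $U$ and $\chi:=\eta$ elsewhere.

Given $t_0\in Q$, choose $\tau\in(0,\eta)$ which is not a value of $\chi$ on $\pi^{-1}(t_0)$. The characteristic function of $\{\chi>\tau\}$ is a real idempotent of the algebra of this fiber. It lifts over the Henselian ring of real analytic germs at $t_0$. So there are real analytic functions $e_j$ such that, for real $t$ near $t_0$, the function $\sum e_j(t)g_j$ on the scheme $\pi^{-1}(t)$ is the characteristic function of $\{\chi>\tau\}$. Glue by a partition of unity on $Q$ and multiply by $3R$. We get $a=\sum a_j(t)g_j$, with $a_j$ smooth and real. On each fiber over $Q$, the function $a$ is locally constant and real, and its value depends only on that of $\chi$. It is $0$ at real points and $3R$ where $\chi=\eta$.

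Let $F^a$ be obtained from $F$ by adding $a$ to $F_{d+1}$. We claim:
\begin{itemize}
\item[$(*)$] No subscheme of length two of a fiber of $\pi$ over $Q$ is mapped by $F^a$ to a reduced point with $|x_{d+1}|\leq2R$.
\end{itemize}
Such a subscheme would lie in $\{\chi<\eta\}\subset U$. If it is supported at one point, $F^a$ differs from the immersion $F$ by a constant on it, which is impossible. If it consists of two points, they have the same value of $\im F$, hence of $\chi$, of $a$ and of $F$. This is again impossible.

\textsc{Step II.} Approximate the $a_j$ on $Q$, for all $\sigma$ at once, by polynomials over $K$. This replaces $F^a$ with a morphism $\widetilde F:V\to\A^n_K$, close to $F$ on $V(\R)$. The subschemes in $(*)$ are parametrized by a compact space, since the relative Hilbert scheme of $\pi$ is projective over $\A^d$. Therefore $(*)$ also holds for $\widetilde F$.

Let $Z\subset V$ be the union of the fibers of $\widetilde F$ of length at least two. It is closed, and so is its image under the finite morphism $F':=(\widetilde F_1,\dots,\widetilde F_{d+1})$. By $(*)$, this image misses $Q\times[-2R,2R]$ for every $\sigma$. Let $h\in K[x_1,\dots,x_{d+1}]$ be the sum of the squares of its equations. Then $V':=\{h\circ F'\neq0\}$ contains $V(\R)$, and $\widetilde F$ is a closed immersion of $V'$ into $\{h\neq0\}\subset\A^n$.

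Since $n\geq d+2$, adding $\epsilon/h$ to $x_n$ is an automorphism of $\{h\neq0\}$. Here $\epsilon$ is a small non-zero rational number. Let $\Phi:V'\to\A^n$ be the composite of $\widetilde F$ with this automorphism. It is a locally closed immersion, close to $\psi$. It is also finite, because $K[V']$ is generated over $K[V]$ by $\epsilon/(h\circ F')=\Phi_n-\widetilde F_n$ and $\pi$ is finite. So $\Phi$ is a closed immersion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
Proposition \ref{prop:model} gives (a)$\Rightarrow$(b), and Lemma \ref{lem:open} gives (c)$\Rightarrow$(b).

(b)$\Rightarrow$(a). By Conner and Floyd \cite[\S24]{CF}, $X_\sigma(\C)$ is cobordant to $X_\sigma(\R)\times X_\sigma(\R)$. The Stiefel-Whitney numbers of $X_\sigma(\C)$ are determined by the Chern numbers of $X$, so they do not depend on $\sigma$. Squaring is injective in the unoriented cobordism ring, which is a polynomial ring over $\Z/2$.

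(b)$\Rightarrow$(c). If $n\geq d+2$, use Proposition \ref{prop:embed}(i). If $n=d+1$, then $\psi_\sigma(M_\sigma)$ is the transverse zero set of a smooth function on $\PP^n(\R)$ equal to $1$ near infinity. Approximate these functions by $F/(\sum x_i^2)^\delta$, with $F$ a general form over $K$. The hypersurface $\{F=0\}\subset\PP^n$ is smooth and geometrically integral, and has no real point at infinity. Its affine part is the required $X$.
\end{proof}

\section{Proof of Theorem \ref{thm:degree}}\label{sec:degree}

\subsection{Maps with small fibers}
For a smooth or holomorphic map $h$ between manifolds of the same dimension, let $\mu_p(h)$ be the codimension of the ideal generated by the components of $h-h(p)$ in the ring of formal power series at $p$. The condition $\mu_p(h)\leq m$ is a Zariski open condition on the $m$-jet. We recall two standard facts, the second of which goes back to Tougeron \cite{Tou}.

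\begin{lem}\label{lem:mu}
\textup{(i)} If $\mu_p(h)\leq m$, there are neighborhoods of $p$ and of $h$ such that each smooth map in the second takes each value at most $m$ times on the first.

\textup{(ii)} Let $\varphi$ be a non-zero polynomial on $\C^{d+1}$ with $\varphi(0)=0$. Let $\Sigma_m$ be the set of $m$-jets of germs $g:(\C^{d+1},0)\to(\C^d,0)$ with $\mu_0(g,\varphi)>m$. Then the codimension of $\Sigma_m$ tends to infinity with $m$.
\end{lem}
\begin{proof}
(i) For $h$ itself this follows from the preparation theorem \cite[Ch.VII, \S2]{GG}. A sequence of maps converging to $h$ has a subsequence contained in a smooth family $h_\tau$ with $h_0=h$ and $\tau\to0$. Apply the result to $(x,\tau)\mapsto(h_\tau(x),\tau)$, which has the same multiplicity.

(ii) Choose linear forms $\ell_1,\dots,\ell_d$ with $\mu_0(\ell,\varphi)<\infty$. Any $m$-jet $g$ has an extension of finite multiplicity, namely $g+c(\ell_1^{m+1},\dots,\ell_d^{m+1})$ for large $c$. So, for large $m'$, the closed set $\Sigma_{m'}$ lies in the preimage of $\Sigma_m$ and contains none of its irreducible components.
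\end{proof}

We fix $m=m(d)$ such that $\Sigma_m$ has codimension greater than $d$ for each of the finitely many polynomials
\begin{equation}\label{eq:forms}
\varphi=\tau,\qquad\varphi=|y|^2,\qquad\varphi=\tau|y|^2.
\end{equation}
Here $\tau$ is a coordinate and $|y|^2$ is the sum of the squares of a non-empty set of coordinates, not including $\tau$ in the last case. The case $\varphi=\tau$ shows that $\mu>m$ also has codimension greater than $d$ for maps between $d$-manifolds.

Call a compact $d$-manifold $M$ \emph{$k$-good} if $\cinfty(M,\R^d)$ has a non-empty open subset of maps whose fibers have at most $k$ points. Maps with small fibers were studied by Gromov \cite{Gr}. We include a proof of the bound that we need.

\begin{lem}\label{lem:good}
There is $k=k(d)$ such that every compact $d$-manifold is $k$-good.
\end{lem}
\begin{proof}
By transversality and Lemma \ref{lem:mu}, each compact $d$-manifold is $k$-good for some $k$. A disjoint union of $k$-good manifolds is $k$-good, as the images can be moved apart.

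Suppose that $M_0$ is empty or $k$-good. Let $M_1$ be the upper boundary after attaching to $M_0\times(-1,1]$ finitely many disjoint handles of index $j\leq d-1$. We claim that $M_1$ is $m(k+d)$-good. Let $W$ be the interior of the resulting manifold, and $C\subset W$ the union of the cores, prolonged down the collar. Let $\tau$ be a smooth function on $W$ which equals the collar coordinate on $M_0\times(-1,\frac12]$ and is at least $\frac12$ elsewhere. Let $\delta\geq0$ vanish exactly on $C$, equal the squared norm of the normal coordinates near $C$, and be constant outside a tube around $C$. Set $\varphi:=\tau\delta$ and $Z:=\{\varphi=0,\tau\geq0\}$. Near each point of the compact set $Z$, the function $\varphi$ has one of the forms \eqref{eq:forms}. For small $\epsilon>0$, the level $\varphi^{-1}(\epsilon)$ is a graph over $M_0$ away from $C$, continued by a tube around the cores. It is diffeomorphic to $M_1$ and tends to $Z$.

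By transversality there is $g:W\to\R^d$ with the following properties: its fibers on $M_0\times\{0\}$ have at most $k$ points, its fibers on $C$ have at most $d$ points, and $\mu_p(g,\varphi)\leq m$ for all $p\in Z$. The second property is generic because $(d+1)j<d^2$. By Lemma \ref{lem:mu}(i) and compactness, for small $\epsilon$ every map close to $g$ has at most $m(k+d)$ points in each fiber on $\varphi^{-1}(\epsilon)$. This proves the claim.

We may assume that $M$ is connected. The case $d=1$ is clear. If $d=2$, then $M$ is obtained from the sphere, the projective plane or the Klein bottle by handles of index $1$. Let $d\geq3$. The oriented and unoriented cobordism groups in dimension $d$ are finitely generated. So there is a connected cobordism, oriented if $M$ is orientable, between $M$ and a disjoint union $P$ of manifolds from a fixed finite list. Decompose it into handles, starting from $M$, in order of index and without $0$-handles. The level above the $1$-handles is a connected sum $M''$ of $M$ and copies of $\sph^1\times\sph^{d-1}$. Seen from $P$, this level is reached by handles of indices $0,\dots,d-1$. Finally, $M$ is obtained from $M''$ by handles of index $2\leq d-1$. Thus $d+1$ applications of the claim suffice.
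\end{proof}

\subsection{Lowering the degree}

\begin{proof}[Proof of Theorem \ref{thm:degree}]
By Proposition \ref{prop:model}, the manifold is $V(\R)$ for a smooth projective geometrically integral $\Q$-variety $V$. Let $c$ be the least even integer with $c\geq k(d)+3dm$. Set $B:=U_d$.

\textsc{Step I.} As in Proposition \ref{prop:embed}(ii), choose general forms $F_0,\dots,F_d$ of the same large degree such that, on $V(\R)$, $F_0$ does not vanish and the fibers of $(F_i/F_0)_{i\geq1}$ have at most $k(d)$ points. They define a finite flat morphism $\pi:V\to\PP^d$. Its degree $n$ is even, since the real fibers at infinity have no real points. Let $z:=G/\sum F_i^2$, with $G$ a general form of twice the degree. This is a regular function on $\pi^{-1}(B)$.

Forms of large degree have independent $m$-jets at any $2d+2$ points. Dimension counts therefore give the following properties over $\C$.
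\begin{itemize}
\item $\mu_p(\pi)\leq m$ at every point $p$.
\item Each fiber has at most $d$ ramification points. Indeed, $d+1$ such points would satisfy $d^2+d+1$ conditions and depend on $d(d+1)$ parameters.
\item The function $z$ is injective on a general fiber. In any fiber over $B$, at most $2d$ points share their value of $z$ with another point. Otherwise, at most $2d+2$ points of one fiber would impose $d+1$ independent linear conditions on $G$, while such configurations depend on $d$ parameters.
\end{itemize}
Let $P\in\Q[B][z]$ be the characteristic polynomial of $z$, monic of degree $n$, and let $P_z$ be its derivative. The hypersurface $H:=\{P=0\}\subset B\times\A^1$ is integral, with normalization $\pi^{-1}(B)$. For $b\in B(\R)$, the multiple roots of $P(b,\cdot)$ have total multiplicity at most $3dm$. Its simple real roots come from real points of $V$. So the roots which are real or multiple have total multiplicity at most $c$.

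\textsc{Step II.} Consider the $\Q[B]$-module
\[
\mathcal M:=\{(v,e)\in\Q[B][z]^2:\ \deg_ze<n,\ \deg_z(vP+eP_z^2)\leq c\}.
\]
It is the kernel of a map between free modules of finite rank. Hence its formation commutes with the flat extension to the ring $\OO_b$ of real analytic germs at $b\in B(\R)$. By Hensel's lemma, $P=P_1P_2$ with monic factors in $\OO_b[z]$, where $P_2(b,\cdot)$ carries exactly the simple non-real roots. Then $\deg P_1=c-2j$ for some integer $j\geq0$, and $P_2>0$ at real points over a neighborhood of $b$. As $P_2$ and $P_z$ generate the unit ideal, we can write
\[
(1+z^2)^j=v_bP_2+e_bP_z^2,\qquad\deg_ze_b<\deg_zP_2.
\]
The pair $(v,e):=(v_b,e_bP_1)$ lies in $\mathcal M\otimes\OO_b$. At real points it has these properties:
\begin{equation}\label{eq:pair}
vP+eP_z^2\text{ is monic of degree }c,\qquad e=\omega P\text{ with $\omega$ smooth},\qquad v+\omega P_z^2>0.
\end{equation}
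Here $\omega=e_b/P_2$. These properties are preserved by convex combinations. A partition of unity on $B(\R)$ thus gives a combination $(v,e)$ of generators of $\mathcal M$, with smooth coefficients, which satisfies \eqref{eq:pair} on $B(\R)\times\R$.

Approximate the coefficients to get $(\hat v,\hat e)\in\mathcal M$. Put $\widehat P:=\hat vP+\hat eP_z^2$ and $\widehat H:=\{\widehat P=0\}$. Fix beforehand $R$ such that $|z|<R$ on $H(\R)$. Then $\widehat P$ has degree $c$ in $z$, its leading coefficient is positive on $B(\R)$, and $|z|<R$ on $\widehat H(\R)$.

\textsc{Step III.} Approximate $\omega$ by a real analytic function $\hat\omega$ on $\{|z|\leq R+1\}$. On this set,
\[
\widehat P=u\,(P+\varepsilon P_z^2),\qquad u:=\hat v+\hat\omega P_z^2>0,\qquad\varepsilon:=(\hat e-\hat\omega P)/u,
\]
and $\varepsilon$ is analytic and as $\mathcal C^1$ small as we wish. As in Tougeron's implicit function theorem \cite{Tou}, we look for a map $\Phi(b,z)=(b,z+\xi P_z)$ with $(P+\varepsilon P_z^2)\circ\Phi=P$. Taylor's formula gives
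\[
P\circ\Phi=P+P_z^2(\xi+\xi^2R_1),\qquad P_z\circ\Phi=P_z(1+\xi R_2),
\]
with fixed $R_1,R_2\in\Q[B][z,\xi]$. So it suffices to solve
\[
\xi+\xi^2R_1+\varepsilon(b,z+\xi P_z)\,(1+\xi R_2)^2=0.
\]
By the implicit function theorem, this equation has a unique small solution $\xi$ on $\{|z|\leq R+\frac12\}$, which is analytic and $\mathcal C^1$ small. Thus $\Phi$ is an analytic diffeomorphism whose image contains $\widehat H(\R)$. Its complexification identifies the germs of $H$ and $\widehat H$ along their real loci, compatibly with conjugation. Normalization commutes with analytification. Therefore the normalization of $\widehat H$ is smooth at its real points, and its real locus is diffeomorphic to $V(\R)$.

\textsc{Step IV.} The resultant $r\in\Q[B]$ of $P$ and $P_z^2$ is non-zero. Every element of $r(\Q[B]+\Q[B]z)$ has the form $vP+eP_z^2$ with $(v,e)\in\mathcal M$. By Lemma \ref{lem:bertini}, we may choose $\widehat P$ so that $\widehat H$ is geometrically integral over $\{r\neq0\}$. Any other component of $\widehat H$ is a union of lines $\{b\}\times\A^1$, so it has no real points. Apply Lemma \ref{lem:open} to the normalization of the main component. The resulting variety $X$ has a rational map of degree $c$ to $\PP^d$.
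\end{proof}

\section{Proofs of Theorems \ref{thm:dense} and \ref{thm:main}}\label{sec:dense}

We work with the $\Q$-varieties
\[
N:=\{s^2+t^2+w^2+x^2=1\}\subset\A^4,\qquad D:=N\cap\{x=0\},\qquad C:=D\cap\{s=0\}.
\]
The coordinates $(s,t)$ project $\sph^3=N(\R)$ onto the closed unit disc $\Delta$. Over its interior, the fibers are the circles $(w,x)=r(\cos\vartheta,\sin\vartheta)$, where $r:=\sqrt{1-s^2-t^2}$. Let $\Gamma$ be either the trivial group or $\{\pm1\}$, acting on $N$ and on $N\times\A^1$ by scalar multiplication.

\subsection{Three-manifolds and labelled graphs}
We use Kirby calculus as presented in \cite{GoS}. A \emph{graph} $G$ in $\sph^3/\Gamma$ consists of a non-empty finite set of disjoint closed balls, the vertices, and a finite set of disjoint arcs, the edges. The edges are properly embedded in the closure $\Omega$ of the complement of the vertices. Let $f$ be an invariant smooth function on $\sph^3$, with $0$ as a regular value, such that $\{f\geq0\}$ is the preimage of $\Omega$. Set
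\[
\DD:=\{y^2=f\}/\Gamma\subset(\sph^3\times\R)/\Gamma.
\]
The map $\DD\to\Omega$ has two sheets, which meet along a copy of $\partial\Omega$. If $\Gamma$ is trivial, $\DD$ is the double of $\Omega$.

The preimage of an edge is a circle in $\DD$. It has a preferred framing, given by the preimage of a parallel arc. We say that $G$ is \emph{labelled} if a framing is chosen on each of these circles. Its difference from the preferred one is an integer, the \emph{label} of the edge. The sign of a label is measured with a local orientation of $\DD$. Let $M(G)$ be the result of surgery on this framed link.

We say that $G$ is \emph{even} if the vertices of its preimage in $\sph^3$ can be colored blue and red so that an edge has odd label exactly when its ends have different colors. If $\Gamma\neq1$, we also require that $-1$ exchange the colors.

We need three local moves.

\smallskip
(M1) \emph{An edge with label $l'+l''$ can be divided by a new vertex into two edges with labels $l'$ and $l''$. An edge ending at a new vertex of valence one can be added.} In both cases the new vertex adds a $1$-handle, which is cancelled by a $2$-handle passing once over it. So $M(G)$ is unchanged. By choosing the labels, we can keep $G$ even and give the new vertex either color.

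(M2) \emph{Surgery along a circle in the boundary of a vertex, framed by that boundary and missing the edges, cuts the vertex in two.} Indeed, this surgery is the double of the attachment of a $2$-handle to $\Omega$.

(M3) \emph{Let $I$ and $J$ be two adjacent bundles of parallel strands of a link, lying in $\partial\Omega$. Place a new vertex above them. Join it to $\partial\Omega$ by three parallel edges, ending before $I$, between $I$ and $J$, and after $J$, with labels $\epsilon,-\epsilon,\epsilon$, where $\epsilon=\pm1$. The effect is that $I$ and $J$ wind once around each other, in a direction determined by $\epsilon$, with the blackboard framing.} To see this, slide the two outer circles over the middle one, and cancel the latter against the new $1$-handle. There remain two circles, surrounding $I$ and $J$ respectively. Both have framing $\epsilon-\epsilon=0$, and the label of the middle edge links them once. Surgery on such a Hopf link clasps $I$ and $J$; it is Habiro's basic clasper \cite[\S2]{Ha}.

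\begin{prop}\label{prop:graph}
Every compact connected $3$-manifold $M$ is diffeomorphic to $M(G)$ for an even graph $G$ in $\sph^3/\Gamma$, where $\Gamma$ is trivial if and only if $M$ is orientable.
\end{prop}
\begin{proof}
Start with one vertex, and put $\Sigma:=\partial\Omega$. Then $\DD$ is $\sph^3$ if $\Gamma=1$. Otherwise it is the non-orientable $\sph^2$-bundle over $\sph^1$, with fiber $\Sigma$.

\textsc{Step I.} Call a framed link in $\DD$ \emph{admissible} if the trace of the surgery satisfies $w_2=w_1^2$. Each component of a framed link preserves orientation, so it is null-homologous modulo $2$. Hence admissibility is a condition on each component separately. It prescribes the parity of the framing and is invariant under regular homotopy of framed circles.

Let us compute this parity for the preimage of an edge. With the preferred framing, the trace embeds in $(\sph^3\times\R)/\Gamma$, so $w_2=0$. If the edge represents the trivial element of $\pi_1(\sph^3/\Gamma)$, the trace has fundamental group $1$ or $\Z$, so $w_1^2=0$. Otherwise it has fundamental group $\Z/2$ and $w_1\neq0$, so $w_1^2\neq0$. Therefore a graph with one vertex is even if and only if its link is admissible.

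Every $3$-manifold has a $\mathrm{Pin}^-$ structure, and the three-dimensional $\mathrm{Spin}$ and $\mathrm{Pin}^-$ bordism groups vanish \cite{KT}. So there is a connected cobordism from $\DD$ to $M$ which is $\mathrm{Spin}$ if $\Gamma=1$, and $\mathrm{Pin}^-$ otherwise. Decompose it without $0$- and $4$-handles. We can slide the $1$-handles so that they form boundary summands $\sph^1\times\mathbb D^3$; for $\Gamma\neq1$ this uses that $\DD$ is non-orientable. Surgery on their core circles, framed compatibly with the structure, replaces them with $2$-handles. Do the same with the $3$-handles, starting from $M$. Thus $M$ is obtained by surgery on an admissible link $L\subset\DD$.

\textsc{Step II.} Each component of $L$ meets $\Sigma$ transversally in an even number of points, and we can make this number two. If it is zero, push a finger across $\Sigma$. If it exceeds two, take a circle which follows the component through two consecutive intersections and then closes up without meeting $\Sigma$. Add this circle to $L$, admissibly framed, together with a $0$-framed meridian. This does not change $M$. Sliding the component over the new circle removes two of its intersections, and preserves admissibility.

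Now $\Sigma$ cuts each component into two arcs. They have the same endpoints as the two lifts of an arc in $\Omega$. Cutting $\DD$ along $\Sigma$ gives two balls or $\sph^2\times[0,1]$, and these are simply connected. So $L$ is obtained from the link of a graph $G$ with one vertex by crossing changes away from $\Sigma$. We choose the labels so that the framings match. By Step I, $G$ is even. The crossing changes can be performed simultaneously, as clasps along disjoint arcs in $\DD\setminus\Sigma$. By general position, these arcs project to disjoint embedded arcs in $\Omega$, which meet the edges only at their ends.

\textsc{Step III.} We realize one such clasp by changing $G$ in a ball around the projected arc $\gamma$. In this ball the edges are two parallel segments, joined by $\gamma$. Divide both next to $\gamma$ by (M1), with new vertices of the same color in a fixed lift of the ball. Merge these two vertices, along an arc parallel to $\gamma$, into one vertex $V$. By (M2), this is undone by surgery on a circle $c_2\subset\partial V$. Let $c_1,c_3\subset\partial V$ be small circles around the ends of the two edges that meet $\gamma$. They are meridians of the corresponding link components.

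The desired clasp is surgery on the $0$-framed Hopf link obtained by hooking $c_1$ and $c_3$ together along the given lift of $\gamma$, which passes over $c_2$. In other words, we must insert a pure braid in three parallel strands of $c_1,c_2,c_3$, and then do surgery on these three circles. The pure braid group on three strands is generated by $\sigma_1^2$, $\sigma_2^2$ and $\sigma_2\sigma_1^2\sigma_2$. Each of these braids, and its inverse, is realized by (M3). After these moves, the $c_i$ lie in $\partial V$, and by (M2) surgery on them cuts $V$ into four vertices. Give these the color of $V$, and give the vertices created by (M3) the other color. The new graph is even. Repeating this for each clasp proves the proposition.
\end{proof}

\begin{lem}\label{lem:position}
In Proposition \ref{prop:graph}, we may assume that $G$ has a positive even number of edges, all with label $\pm1$, and that its preimage in $\sph^3$ has the following form.
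\begin{itemize}
\item The blue vertices are the components of $\{\alpha\sin\vartheta\geq1\}$, and the red ones those of $\{\beta\sin\vartheta\leq-1\}$. Here $\alpha,\beta\geq0$ are smooth functions with compact support in the interior of $\Delta$, with $1$ as a regular value. If $\Gamma\neq1$, then $\beta(b)=\alpha(-b)$.
\item The edges are arcs of fibers, over distinct points $b_i$ near which $\alpha=\beta=2$. Each crosses $D(\R)$ once, at a point $a_i\in C(\Q)$.
\end{itemize}
\end{lem}
\begin{proof}
Regard the vertices as points, and make all modifications $\Gamma$-equivariantly. By general position, the preimage of $G$ projects into the interior of $\Delta\setminus\{0\}$, injectively except for finitely many transverse crossings of edges. Move it along the fibers so that blue vertices lie in $\{x>0\}$, red vertices lie in $\{x<0\}$, and the two points over each crossing lie on opposite sides of $D(\R)$. As $G$ is even, the number of transverse intersections of an edge with $D(\R)$ has the parity of its label. By further motion along the fibers, we make this number greater than the absolute value of the label.

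By (M1), divide the edges so that each crosses $D(\R)$ once and has label $\pm1$. If necessary, add a short edge of this kind with a vertex of valence one, to make the number of edges positive and even. The part of the graph in $\{x\geq0\}$ is now a disjoint union of stars, and it projects injectively to $\Delta$. Move each star to the level $\vartheta=\pi/2$, with legs along the fibers, and thicken its horizontal part to a vertex. Do the same in $\{x\leq0\}$. Finally, apply an equivariant diffeomorphism of $\Delta$, supported in the interior, which takes the $b_i$ to projections of rational points of $C$.
\end{proof}

\subsection{Threefolds fibered in curves of genus one}
Fix a graph $G$ as in Lemma \ref{lem:position}.

\subsubsection{An auxiliary surface}
Group the $a_i$ in pairs, antipodally if $\Gamma\neq1$. Multiply rational equations of the lines joining these pairs in the $(t,w)$-plane, and reduce modulo $t^2+w^2=1$. We get $p\in\Q[t]+\Q[t]w$, whose zeros on $C(\C)$ are simple and are exactly the $a_i$. If $\Gamma\neq1$, then $p$ is an even function, because the number of pairs is even. We rescale $p$ by a small rational number and set
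\[
A:=s+4tp,\qquad B:=(4-t^2)p,\qquad\rho:=A^2+B^2=s^2+8tps+(4+t^2)^2p^2.
\]
On $D(\R)$, the function $\rho$ vanishes exactly at the $a_i$. At these points $(A,B,x)$ are local coordinates on $N$. In particular, $\rho$ is not a square on $D_\C$, and the surface
\[
Y:=\{y^2=\rho\}\subset D\times\A^1
\]
is geometrically integral.

\begin{lem}\label{lem:Y}
The rational points are dense in the real locus of the smooth part of $Y$.
\end{lem}
\begin{proof}
For fixed $t$, the polynomial $\rho$ has degree two in $(s,w)$. Pull back the family of curves $t:Y\to\A^1$ along $t:C\to\A^1$. It acquires two distinct sections, $s=0$, $y=\pm(4+t^2)p$, which meet over $t=2\sqrt{-1}$. There $\rho=s(s+8tp)$. This has four distinct zeros on the conic, because $p$ is small and does not vanish at these points of $C$. So that fiber is smooth, and Lemma \ref{lem:spread} applies over an open subset of $C$. For all but finitely many $t\in(-1,1)$, the real fiber consists of two circles, $y>0$ and $y<0$. Each of them meets one of the two sections.
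\end{proof}

\subsubsection{The equations}
Write $\rho\equiv\rho'+\rho''w$ modulo $x$ on $N$, with $\rho',\rho''\in\Q[s,t]$, and set
\[
\nu:=\rho'^2-(1-s^2-t^2)\rho''^2,\qquad\lambda:=\nu+\rho''^2.
\]
The value $\nu(b)$ is the product of the values of $\rho$ at the two points of $D$ over $b$. So $\nu>0$ on $\Delta$, except at the $b_i$. There exactly one of the two values vanishes, so $\rho''\neq0$. Hence $\lambda>0$ on $\Delta$.

Let $\OO$ be either $\Q[s,t,1/\lambda]$ or $\cinfty(\Delta)$. A polynomial in $w,x$ over $\OO$, considered on $N$, has a unique expansion $g=\sum_jg_jx^j$ with $g_j\in\OO+\OO w$. Modulo $(\rho,x)$ we have $\nu\equiv0$ and $\lambda w\equiv-\rho'\rho''$. Thus each $h=h'+h''w$ is congruent to
\[
h^\flat:=h'-h''\rho'\rho''/\lambda\in\OO.
\]
By \emph{data} we mean elements $\eta,\theta,k\in\OO+\OO w$ and $c\in\OO$. If $\Gamma\neq1$, we require that $\eta,c$ be even functions and that $\theta,k$ be odd. Given data, put
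\begin{equation}\label{eq:f}
g:=\eta^2\rho^3+\theta\rho^2x-k^2x^2,\qquad f:=g_0+g_1x+(g_2^\flat+c\nu)x^2.
\end{equation}
Then $f$ is $\Gamma$-invariant and has degree at most two in $(w,x)$. Moreover,
\begin{equation}\label{eq:local}
f=-k^2x^2+\eta^2\rho^3+\theta\rho^2x+e_2\rho x^2+e_3x^3,
\end{equation}
where $e_2,e_3$ are given by fixed polynomials, over $\Q[s,t,1/\lambda]$, in $w,x$ and the coefficients of the data.

We call the data \emph{regular} if $\eta k\neq0$ at each $a_i$, and $0$ is a regular value of $f$ on $\sph^3\setminus\{a_i\}_i$. In this case we describe the real hypersurface $\{y^2=f\}$ near $a_i$. Put $z:=A+\sqrt{-1}B$, so that $\rho=|z|^2$. By \eqref{eq:local}, its points near $a_i$ satisfy $|x|+|y|=O(|z|^3)$. After the substitution
\begin{equation}\label{eq:zeta}
kx+\sqrt{-1}\,y=|z|^2z\,\zeta,
\end{equation}
the equation becomes
\begin{equation}\label{eq:torus}
|\zeta|^2=e,\qquad e:=\eta^2+\theta x_1+e_2x_1^2+e_3x_1^3,\qquad x_1:=x/\rho=\operatorname{Re}(z\zeta)/k.
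\end{equation}
Here $e$ is a smooth function of $(z,\zeta)$, equal to $\eta(a_i)^2$ when $z=0$. For small $z$, equation \eqref{eq:torus} therefore defines a solid torus with coordinates $(z,\arg\zeta)$. Replacing each $a_i$ with the core of this solid torus, we obtain a compact manifold $\widehat M$.

If $\Gamma\neq1$, then $-1$ sends $z$ to $-\bar z$ and $\zeta$ to $-\bar\zeta$. So $\Gamma$ acts smoothly and freely on $\widehat M$. The estimate and the charts above are uniform under small changes of the data. Hence nearby data are regular. By Ehresmann's theorem, applied along a segment of data, they give a diffeomorphic quotient $\widehat M/\Gamma$.

\begin{lem}\label{lem:resolve}
For regular data over $\Q[s,t,1/\lambda]$, let $X_0$ be the hypersurface $\{y^2=f\}$ in $(N\setminus\{\lambda=0\})\times\A^1$. There is a $\Gamma$-equivariant projective birational morphism $X_2\to X_0$ over $\Q$ such that $X_2$ is smooth at its real points and $X_2(\R)=\widehat M$.
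\end{lem}
\begin{proof}
Let $X_1\to X_0$ be the blowup of the ideal $(\rho,x,y)$. Its real zeros are the $a_i$. By \eqref{eq:local}, a point $[\xi_\rho:\xi_x:\xi_y]$ of $X_1$ over $a_i$ satisfies $\xi_y^2+k(a_i)^2\xi_x^2=0$. So the only real one is $[1:0:0]$. In the chart $x=\rho x_1$, $y=\rho y_1$, the equation of $X_1$ is $y_1^2+k^2x_1^2=e\rho$. Near the real point, $(A,B,x_1,y_1)$ are coordinates on the ambient space and $e\neq0$. The equation reads
\[
uv=e\,zz',\qquad u,v:=kx_1\pm\sqrt{-1}\,y_1,\qquad z':=A-\sqrt{-1}B,
\]
so this point is an ordinary double point.

The ideal $(u,z)(v,z')$ on this chart is invariant under conjugation, hence defined over $\Q$. It is also $\Gamma$-invariant. Let $X_2\to X_1$ be the blowup of the closure of the subscheme that it defines. This center lies over the first one, so its only real points are the double points. Near them, $v\cdot(u,z)=z\cdot(v,z')$, so the two factors have the same blowup. Thus $X_2$ is the small resolution there, with coordinate $\zeta=u/z=ez'/v$ on the exceptional line. It is smooth, and its real locus is given by \eqref{eq:torus}.
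\end{proof}

\subsubsection{The choice of the data}

\begin{lem}\label{lem:data}
There are regular smooth data such that $\widehat M/\Gamma$ is diffeomorphic to $M(G)$, and such that the following holds for all nearby data:
\begin{itemize}
\item[$(**)$] $\eta>0$ on $D(\R)$, and $f$ has at most three zeros on each of the halves $x\geq0$ and $x\leq0$ of each fiber of $\sph^3\to\Delta$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\epsilon_i$ be the sign of $w$ at $a_i$. For $b$ near $b_i$, let $a_i(b)$ be the point of $D(\R)$ over $b$ near $a_i$. Choose, $\Gamma$-equivariantly, smooth functions $0\leq\kappa_i\leq1$ on $\Delta$, with disjoint supports on which $\alpha=\beta=2$. We require that $\kappa_i=1$ only at $b_i$, and that $1-\kappa_i(b)=\rho(a_i(b))^3$ near $b_i$. Set
\[
f:=(1-\alpha\sin\vartheta)(1+\beta\sin\vartheta)-\sum_i\kappa_i\,\frac{1+\epsilon_i\cos\vartheta}2.
\]
This invariant function equals $1$ over a neighborhood of $\partial\Delta$. Its expansion is $F_0+F_1x+F_2x^2$, with
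\[
F_0=1-\sum_i\kappa_i\frac{r+\epsilon_iw}{2r},\qquad F_1=\frac{\beta-\alpha}r,\qquad F_2=-\frac{\alpha\beta}{r^2}.
\]

\textsc{Step I.} Where all $\kappa_i$ vanish, $f$ has at most two zeros on each half circle, counted with multiplicity, and they are regular points of $f$. Over the support of $\kappa_i$ we have $f=q(\epsilon_i\cos\vartheta)$, where $q(T):=4T^2-3-\kappa_i(1+T)/2$. Since $q(-1)>0>q(0)$ and $q(1)\geq0$, this polynomial has one root in $(-1,0)$ and one in $(0,1]$. The zeros of $f$ on the fiber are therefore simple, except for a double zero at $a_i$. So $0$ is a regular value away from the $a_i$, and each half circle has at most three zeros with multiplicity. By Rolle's theorem, the bound in $(**)$ holds for all nearby functions.

\textsc{Step II.} We show that $f$ has the form \eqref{eq:f}. By Whitney's theorem on even functions, each smooth function on the sphere $D(\R)$ is uniquely of the form $h'+h''w$, with $h',h''\in\cinfty(\Delta)$. On $D(\R)$, the function $F_0/\rho^3$ is smooth and positive, and $F_1$ vanishes near the $a_i$. We can therefore set $\eta:=(F_0/\rho^3)^{1/2}$ and $\theta:=F_1/\rho^2$. As $\rho$ and $\eta$ are even in $x$, this gives $g_0=F_0$ and $g_1=F_1$.

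Let $\gamma$ be the coefficient of $x^2$ in the expansion of $\eta^2\rho^3$. Along the fiber through $a_i$ we have $\eta^2\rho^3=O(x^6)$ and $F_0=x^2/(4r^2)+O(x^4)$. So $\gamma(a_i)=-1/(4r^2)$, and $\gamma-F_2=15/(4r^2)>0$ at $a_i$. Choose a smooth function $k$ on $D(\R)$, odd if $\Gamma\neq1$, with $k^2=\gamma-F_2$ near the $a_i$. Its sign at one point of each $\Gamma$-orbit of the $a_i$ is at our disposal. Then $g_2(a_i(b))=F_2(b)$ near $b_i$. It follows that $F_2-g_2^\flat$ is divisible by $\rho(a_i(b))$ there, hence by $\nu$. So $c:=(F_2-g_2^\flat)/\nu$ is smooth on $\Delta$. These data are regular and define $f$.

\textsc{Step III.} Decrease each $\kappa_i$ on a tiny disc around $b_i$, so that $\kappa_i<1$. The hypersurface $\{y^2=f\}$ becomes smooth, and stays smooth when the $\kappa_i$ are scaled down to $0$. Its quotient by $\Gamma$ is therefore the manifold $\DD$ of the graph $G$. Over the tiny disc, the circles of the fibers which lie over $a_i(b)$ fill a solid torus around the doubled edge through $a_i$. The manifold $\widehat M$ is obtained by replacing this solid torus with the one in \eqref{eq:torus}.

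On the boundary torus, use the angles $\arg z$ and $\arg(kx+\sqrt{-1}y)$. A curve on which the first is constant gives the preferred framing. A curve on which the second is constant, such as $\{x=0,y>0\}$, is the old meridian. By \eqref{eq:zeta}, the new meridian is a curve on which their difference is constant. So the replacement is a surgery with label $\pm1$, and changing the sign of $k(a_i)$ changes the sign of the label. We choose these signs to obtain the labels of $G$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Let $M$ be the given manifold, and suppose first that $\dim M=3$. Write $M=M(G)$ as in Lemma \ref{lem:position}, and take the data of Lemma \ref{lem:data}. Fix $b_*=(s_*,t_*)\in\Q^2$ with $t_*>1$ and $\lambda(b_*)\nu(b_*)\neq0$. Approximate the coefficients of the data on $\Delta$ by rational polynomials of the required parities. We can make the coefficients of $\eta$ divisible by $t_*^2-t^2$, since this function is positive on $\Delta$.

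Over $b_*$, the function $f$ is then $x$ times an affine function of $(w,x)$. As $\nu(b_*)\neq0$, this affine function varies freely with the values of $\theta$ and $c$ over $b_*$. After a small perturbation of $\theta$ and $c$, the fiber of $X_0$ over $b_*$ is thus a smooth curve of genus one. In particular, $f$ is not a square over $\C$, and $X_0$ is geometrically integral.

Pull back the family of curves $(s,t):X_0\to\A^2$ to the smooth part of $Y$, and restrict it to the open set where the fibers are smooth of genus one. Since $f=\eta^2\rho^3$ on $D$, it has two distinct sections
\[
(s,t,w,y)\longmapsto(s,t,w,0,\pm\eta\rho y).
\]
They meet at the points over $b_*$, which belong to this open set. By Lemmas \ref{lem:Y} and \ref{lem:spread}, the closure of $X_0(\Q)$ contains each connected component of a smooth real fiber that meets $\{x=0\}$.

Every such component does meet $\{x=0\}$. Indeed, over a point $b\neq b_i$, the function $f$ is positive at the two points of the circle where $x=0$. A component of $\{f\geq0\}$ missing both would give four zeros on one half circle, against $(**)$. The smooth fibers fill a Zariski dense open subset. Hence, for the variety of Lemma \ref{lem:resolve}, $X_2(\Q)$ is dense in $X_2(\R)=\widehat M$.

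The group $\Gamma$ acts freely on $N$, so $X_2\to X_2/\Gamma$ is \'etale. No point of $N(\C)$ is the opposite of its conjugate, since a sum of squares of purely imaginary numbers is not $1$. Therefore $(X_2/\Gamma)(\R)=\widehat M/\Gamma$, which is diffeomorphic to $M$, and the rational points are dense in it. Lemma \ref{lem:open} gives the required projective variety.

The circle and the non-orientable surfaces are the real loci of $\PP^1$ and of blowups of $\PP^2$ at rational points. For the orientable surface of genus $h$, choose $a\in\Q[t]$, positive on $[-1,1]$ and with $a(2)\neq0$, such that $a(t)\sqrt{1-t^2}-(2-t)^2$ has exactly $2h+2$ zeros in $(-1,1)$, all simple. Consider
\[
\{y^2=(2-t)^2-a(t)s\}\subset D\times\A^1.
\]
This surface is smooth at its real points. Its real locus is the double of a sphere with $h+1$ holes, so it has genus $h$. As in Lemma \ref{lem:Y}, the two sections $s=0$, $y=\pm(2-t)$ over $C$ meet on a smooth fiber, at $t=2$. Every component of a smooth real fiber meets one of them. We conclude by Lemmas \ref{lem:spread} and \ref{lem:open}.
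\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $n=d+1$, take the hypersurface constructed in the proof of Theorem \ref{thm:K}. Let $n\geq d+2$. Identify $M$ with $V(\R)$, where $V$ is given by Theorem \ref{thm:dense} if $M$ is connected and $d\leq3$, and by Theorem \ref{thm:degree} otherwise. In the second case, $V\dashrightarrow\PP^d$ is finite \'etale of degree at most $c(d)$ over a dense open subset. The real points lying over rational points of this subset have degree at most $c(d)$ and are dense in $V(\R)$.

Apply Proposition \ref{prop:embed}(ii) if $n\geq2d+1$, and Proposition \ref{prop:embed}(i) otherwise. The resulting variety $X\subset\A^n_\Q$ is isomorphic to an open subset of $V$ containing $V(\R)$. This gives (i), (ii) and (iii). Finally, $X_\R$ is smooth and integral and has a real point, so $X(\R)$ is Zariski dense in it. Hence the real vanishing ideal of $X(\R)$ is generated by the ideal of $X$ in $\Q[x_1,\dots,x_n]$.
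\end{proof}

\end{document}
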